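\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\HK}{\mathrm{Homeo}_{<}(K)}
\newcommand{\GIET}{\mathrm{GIET}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}
\sloppy

\title{Distortion of locally monotone homeomorphisms of a Cantor set and of
generalized interval exchange transformations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of Guelman and Militon, three conditions on a locally
monotone homeomorphism $f$ of a Cantor set, or on a generalized interval
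exchange transformation $f$, are equivalent.
\begin{enumerate}
\item In the corresponding group, $f$ is a distortion element.
\item The iterates of $f$ have boundedly many discontinuities.
\item After cutting and gluing, $f$ is induced by a homeomorphism of finitely
many circles.
\end{enumerate}
We give a short, self-contained proof for both groups at once. The circles are
read off from one invariant family of pairs of points, and distortion follows
from the finiteness of a set of double cosets.
\end{abstract}

\section{Introduction}

This article concerns two groups of piecewise monotone transformations: the
group $\HK$ of locally monotone homeomorphisms of a Cantor subset $K$ of the
circle, and the group $\GIET$ of generalized interval exchange transformations.
In both, the number of discontinuities is subadditive, so it grows sublinearly
along the powers of a distorted element.

Novak \cite{Nov} showed that, for interval exchanges, this growth is bounded or
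linear, and that interval exchanges of infinite order are undistorted. Dahmani,
Fujiwara and Guirardel \cite{DFG} built minimal models of interval exchanges by
successive splittings and gluings, and Guelman and Liousse \cite{GL} studied
distortion of affine interval exchanges. Cornulier \cite[Section 2]{Cor} proved
the growth dichotomy and a regularization theorem for piecewise continuous
transformations in general, using the globalization of a partial action, which
need not be Hausdorff. His results already give a distorted element of $\GIET$
a bounded number of discontinuities and a continuous model. In the other
direction, Calegari and Freedman \cite{CF} proved that all homeomorphisms of the
circle are distorted, and Le Roux and Mann \cite{LM} gave a quick argument for
the line. Both proofs start by fragmenting a homeomorphism into factors with
smaller supports.

Guelman and Militon \cite{GM} obtained the full characterization recalled in the
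abstract. They give the proof for $\HK$ and indicate that the method carries
over to $\GIET$. To build the circles, they remove the periodic discontinuities
of a power of $f$ by induction, bring a further power to normal form by a second
induction, and then return to $f$. To get distortion, they fragment the powers
of $f$ on each circle and write the fragments as commutators.

Our proof replaces these steps by two observations. Call \emph{gap} a pair of
consecutive points (for $\GIET$, the two sides of a point).
\begin{itemize}
\item The pairs of points whose forward iterates are eventually gaps form an
$f$-invariant family of \emph{disjoint} pairs. If $f$ is distorted, this family
contains all but finitely many gaps, and it tells us directly how to glue. We
do not pass to a power, use induction or globalize, and periodic points need no
separate treatment.
\item Cut the space into two halves, and let $H$ be the group of increasing
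bijections preserving each half. The elements with at most $m$ discontinuities
lie in finitely many double cosets of $H$. This reduces distortion to one
classical commutator identity, with no use of the circles and no fragmentation
lemma.
\end{itemize}

Several ingredients are borrowed, though we prove them again. The count along
an orbit in Lemma \ref{lem:pairs} is the usual argument for the growth
dichotomy \cite{Nov,Cor,GM}, and the idea of correcting a commensurated set to
an invariant one is that of \cite{Cor}. Doubling the points of the interval is
classical and also appears in \cite{Cor,GM}. Lemma \ref{lem:commutator} is
Construction 2.3 of \cite{LM}, where it is traced to Fisher \cite{Fis} and
Galvin \cite{Gal}; compare also the wreath product embedding of \cite{NN}.
Lemma \ref{lem:cosets} is modelled on the description of an element of
Thompson's group $V$ by two subdivisions and a permutation \cite{CFP}, and on
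the counting of double cosets in automorphism groups of homogeneous structures
(see \cite{Ros}). The theorem is that of \cite{GM}; our contribution is the
shorter route to it.

\section{Statement of the results}

The definitions are those of \cite{GM}. We write $\Sp_r$ for a disjoint union of
$r\geq1$ circles, and we fix a Cantor set $K\subset\Sp$.

\begin{definition}
A map $K\to\Sp_r$ is \emph{locally monotone} if, near each point of $K$, it
agrees with a homeomorphism between two open arcs. The locally monotone
homeomorphisms of $K$ form the group $\HK$. Let $f\in\HK$. The two ends of a
component of $\Sp\setminus K$ are \emph{discontinuities} of $f$ if their images
are not the two ends of such a component. We call $f$ a
\emph{multihomeomorphism of the circle} if there are a locally monotone
embedding $h:K\to\Sp_r$ and a homeomorphism $F$ of $\Sp_r$ with $hf=Fh$.
\end{definition}

\begin{definition}
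The group $\GIET$ consists of the continuous bijections between cofinite subsets
of $[0,1]$, taken up to equality outside a finite set. The
\emph{discontinuities} of $f\in\GIET$ are the points of $(0,1)$ at which its two
one-sided limits differ. We call $f$ a \emph{multihomeomorphism of the circle}
if there are a continuous bijection $h$ from a cofinite subset of $[0,1]$ to a
cofinite subset of $\Sp_r$ and a homeomorphism $F$ of $\Sp_r$ with $hfh^{-1}=F$
outside a finite set.
\end{definition}

In both groups, $d(f)$ is the number of discontinuities of $f$. An element $f$
of a group is \emph{distorted} if, for some finite subset $S$, we have
$f\in\langle S\rangle$ and $\ell_S(f^n)/n\to0$, where $\ell_S$ is the word
length. The limit of $\ell_S(f^n)/n$ always exists, by subadditivity.

\begin{theorem}[{\cite[Theorems 2.4 and 2.8]{GM}}] \label{thm:main}
Let $G$ be $\HK$ or $\GIET$. For $f\in G$, these conditions are equivalent.
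\begin{enumerate}
\item $f$ is distorted in $G$;
\item $\sup_{n\geq0}d(f^n)<\infty$;
\item $f$ is a multihomeomorphism of the circle.
\end{enumerate}
\end{theorem}

Section \ref{s:prelim} puts the two groups in a common form. Section
\ref{s:conjugacy} proves $1.\Rightarrow3.$ and $3.\Rightarrow2.$ Section
\ref{s:distortion} proves $2.\Rightarrow1.$ in the following form, which is not
restricted to the powers of one element.

\begin{proposition} \label{prop:sequence}
If $(g_n)_{n\geq0}$ is a sequence in $G$ with $\sup_n d(g_n)<\infty$, there is
a finite set $S\subset G$ such that $g_n\in\langle S\rangle$ and
$\ell_S(g_n)\leq16n+17$ for all $n$.
\end{proposition}

\section{Preliminaries on blocks and gaps} \label{s:prelim}

We define a totally ordered set $X$, certain intervals of $X$ called
\emph{blocks}, and a real segment $\widehat P$ for each block $P$.
\begin{itemize}
\item \emph{Cantor case.} Remove from $\Sp$ a point outside $K$, so that
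$K\subset\mathbb R$, and let $X=K$. The blocks are the nonempty clopen intervals
of $K$, and $\widehat P=[\min P,\max P]$.
\item \emph{Interval case.} Let $X=\{a^+\mid 0\leq a<1\}\cup\{a^-\mid
0<a\leq1\}$, ordered first by the value of $a$ and then by $a^-<a^+$. The blocks
are the intervals $P=[a^+,b^-]$ with $a<b$, and $\widehat P=[a,b]$.
\end{itemize}
A \emph{gap} is a set of two consecutive points of $X$, and $\Gamma$ is the set
of gaps. Distinct gaps are disjoint, and every block contains infinitely many
gaps. The finite partitions of $X$ into blocks are obtained by cutting $X$ at
finitely many gaps. Any two blocks are order isomorphic: in the Cantor case this
is the classical uniqueness of the order type of a Cantor subset of $\mathbb R$,
and in the interval case an affine map will do.

\begin{lemma} \label{lem:local}
If $h:K\to\Sp_r$ is a locally monotone embedding, then $K$ can be cut into
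blocks, each of which is mapped monotonically onto the intersection of $h(K)$
with a closed arc.
\end{lemma}

\begin{proof}
Given $x\in K$, let $h$ agree with a homeomorphism $\tilde h$ on an open arc
$I\ni x$. The compact set $h(K\setminus I)$ misses $h(x)$, so it misses $\tilde
h(I')$ for a smaller open arc $I'\ni x$. If $\widehat P\subset I'$, then
$h(P)=\tilde h(\widehat P)\cap h(K)$. By compactness, it suffices to cut $K$
into short enough blocks.
\end{proof}

In both cases, \emph{$G$ is the group of bijections of $X$ that map each block
of some finite partition monotonically onto a block}. In the Cantor case, one
inclusion is Lemma \ref{lem:local}, with one more cut if an arc contains the
removed point. In the interval case, we let $\GIET$ act on $X$ by one-sided
limits. The reverse inclusions hold because a monotone bijection between blocks
$P\to Q$ induces a homeomorphism $\widehat P\to\widehat Q$ (by affine
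interpolation in the Cantor case).

Two consequences will be used. First, $G$ preserves the set of endpoints of
blocks: if $x$ is an endpoint of $P$ and $Q\ni x$ is a piece of $g$, then $g(x)$
is an endpoint of the block $g(P\cap Q)$. Second, since all blocks are
isomorphic:
\begin{quote}
$(\ast)$ Given two partitions $(P_i)_{1\leq i\leq k}$ and $(Q_i)_{1\leq i\leq
k}$ of a block $B$ into blocks, some element of $G$ is the identity outside $B$
and maps each $P_i$ increasingly onto $Q_i$.
\end{quote}

We say that $g\in G$ \emph{breaks} a gap $\gamma$ if $g(\gamma)$ is not a gap.
Let $\Br(g)$ be the set of gaps broken by $g$, and let $\delta(g)=|\Br(g)|$.

\begin{lemma} \label{lem:breaks}
Let $g,g'\in G$.
\begin{enumerate}
\item $\delta(g)$ is finite, and $\delta(gg')\leq\delta(g)+\delta(g')$.
\item If $X$ is cut at the gaps of $\Br(g)$, then $g$ maps each of the resulting
blocks monotonically onto a block.
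\item $d(g)=\delta(g)$ in the interval case, and $|d(g)-2\delta(g)|\leq2$ in the
Cantor case.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $X$ into pieces that $g$ maps monotonically onto blocks. Only the gaps
between pieces can be broken, and $\Br(gg')\subset\Br(g')\cup g'^{-1}(\Br(g))$.
This gives the first point.

Suppose that the gap between two adjacent pieces $P<Q$ is not broken, with
$g(\max P)<g(\min Q)$, say. Then the blocks $g(P)<g(Q)$ are adjacent, and these
two points are $\max g(P)$ and $\min g(Q)$. So $g$ maps $P\cup Q$ increasingly
onto a block. The other case is symmetric. Erasing all unbroken cuts gives the
second point.

In the interval case, $g$ breaks $\{a^-,a^+\}$ exactly when its limits at $a$
differ. In the Cantor case, $d(g)/2$ is defined like $\delta(g)$, except that
$\{\min X,\max X\}$ also counts as a gap. This changes the count by at most one.
\end{proof}

We may therefore work with $\delta$ instead of $d$.

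\section{Construction of the conjugacy} \label{s:conjugacy}

\subsection{An invariant family of pairs}

For $f\in G$, set
$$\Gamma_f=\left\{\gamma\subset X \mid f^k(\gamma)\in\Gamma \text{ for all
sufficiently large } k\right\}.$$
This family of pairs is permuted by $f$. Its members are pairwise disjoint,
because a high power of $f$ sends any two of them to two distinct gaps.

\begin{lemma} \label{lem:pairs}
If $\delta(f^n)/n\to0$, then $\Gamma\setminus\Gamma_f$ is finite.
\end{lemma}

\begin{proof}
Suppose not. The forward orbit of each element of $\Gamma\setminus\Gamma_f$
meets the finite set $\Br(f)$. Hence some $\gamma\in\Br(f)$ has infinitely many
distinct backward iterates in $\Gamma\setminus\Gamma_f$. Thus
$\gamma\notin\Gamma_f$, and the pairs $\gamma_k=f^k(\gamma)$, $k\in\mathbb Z$,
are all distinct. Choose $N$ such that $\gamma_k\notin\Br(f)$ for $|k|\geq N$.
For these $k$, if $\gamma_k$ is a gap, so is $\gamma_{k+1}$.

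There are gaps $\gamma_k$ with $k$ arbitrarily negative, so $\gamma_k$ is a gap
for all $k\leq-N$. As $\gamma\notin\Gamma_f$, no $\gamma_k$ with $k\geq N$ is a
gap. Therefore $f^n$ breaks $\gamma_k$ whenever $N-n\leq k\leq-N$. This gives
$\delta(f^n)>n-2N$, a contradiction.
\end{proof}

\subsection{Normal form}

\begin{proof}[Proof of $1.\Rightarrow3.$ in Theorem \ref{thm:main}]
If $f$ is distorted, then $\delta(f^n)/n\to0$ by subadditivity of $\delta$. By
Lemma \ref{lem:pairs}, cutting $X$ at the gaps of $\Gamma\setminus\Gamma_f$
gives finitely many blocks $P_1,\dots,P_m$. The gaps inside these blocks belong
to $\Gamma_f$.

Any other pair of $\Gamma_f$ consists of endpoints of the $P_i$. Indeed, it is
the image of a gap by an element of $G$, so its points are endpoints of blocks.
An endpoint of a block either is an endpoint of some $P_i$ or lies in a gap
inside some $P_i$. The latter is excluded, since the pairs of $\Gamma_f$ are
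disjoint.

To \emph{join} two points will mean to attach a new segment between them in the
Cantor case, and to identify them in the interval case. In the disjoint union of
the segments $\widehat{P_i}$, join the two endpoints given by each pair of
$\Gamma_f\setminus\Gamma$. No endpoint is used twice, so the result is a compact
one-dimensional manifold $M$, possibly with boundary. Let $h:X\to M$ be the
natural map. By construction:
\begin{itemize}
\item in the Cantor case, $h$ is an embedding, and the components of $M\setminus
h(K)$ are open arcs, one between the two points of each pair of $\Gamma_f$;
\item in the interval case, $h$ is onto, and it identifies two distinct points
exactly when they form a pair of $\Gamma_f$.
\end{itemize}
Since $f$ permutes $\Gamma_f$, there is a bijection $F$ of $M$ with $Fh=hf$. In
the Cantor case, we take it affine on each complementary arc.

To see that $F$ is continuous, cut $X$ into blocks $Q$ such that $f$ is monotone
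on $Q$ and each of $Q$, $f(Q)$ is a block contained in one of the $P_i$. On the
image of $\widehat Q$ in $M$, the map $F$ is induced by a monotone bijection
$\widehat Q\to\widehat{f(Q)}$, so it is continuous there. These finitely many
compact sets cover $M$, together with finitely many closed complementary arcs in
the Cantor case. Hence $F$ is continuous, and it is a homeomorphism by
compactness.

Finally, join the two ends of each component of $M$ that is an arc. As $F$
permutes these components, it induces a homeomorphism of the resulting union of
circles. The required conjugacy is $h$ in the Cantor case, and the inclusion of
the interiors of the $\widehat{P_i}$ in the interval case.
\end{proof}

\subsection{Discontinuities of a multihomeomorphism}

\begin{proof}[Proof of $3.\Rightarrow2.$ in Theorem \ref{thm:main}]
Let $h$ and $F$ be as in the definition of a multihomeomorphism.

In the Cantor case, let $\Gamma'$ be the set of pairs that $h$ sends to the two
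ends of a component of $\Sp_r\setminus h(K)$. It is $f$-invariant, since $F$
preserves $h(K)$. Take the blocks of Lemma \ref{lem:local}. A pair that does not
consist of endpoints of these blocks lies in $\Gamma'$ if and only if it lies in
$\Gamma$, so $\Gamma\triangle\Gamma'$ is finite. A gap broken by $f^n$ either
lies in $\Gamma\setminus\Gamma'$ or is sent into $\Gamma'\setminus\Gamma$. Hence
$\delta(f^n)\leq|\Gamma\triangle\Gamma'|$.

In the interval case, we may assume that the domain $U$ of $h$ lies in $(0,1)$.
Then $h$ is a homeomorphism onto its image. The map $h^{-1}F^nh$ represents
$f^n$, and it is continuous at every $a\in U$ with $F^nh(a)\in h(U)$. Hence
$d(f^n)\leq|[0,1]\setminus U|+|\Sp_r\setminus h(U)|$.
\end{proof}

\section{Boundedly many discontinuities imply distortion} \label{s:distortion}

For a block $B$, let $H(B)$ be the group of increasing bijections of $X$ that
are the identity outside $B$. It is a subgroup of $G$. We write
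$[g,g']=gg'g^{-1}g'^{-1}$.

\subsection{A commutator lemma}

\begin{lemma} \label{lem:commutator}
Let $J\neq X$ be a block and let $(g_n)_{n\geq0}$ be a sequence in $H(J)$. There
are $s,t,u\in G$ such that $g_n=[t^{-n}ut^n,s]$ for all $n$. In particular,
$\ell_{\{s,t,u\}}(g_n)\leq4n+4$.
\end{lemma}

\begin{proof}
After conjugating by an element given by $(\ast)$, we may assume that $J$
contains neither endpoint of $X$. Choose a block $I\supset J$ that extends
beyond $J$ on both sides and contains neither endpoint of $X$. Cut $I$ into
blocks $A<J<B<C$. By $(\ast)$, some $s\in H(I)$ sends $A$, $J$, $B\cup C$ to
$A\cup J$, $B$, $C$, so that $J<s(J)$. In the same way, some $t\in H(X)$
satisfies $I<t(I)$. As $s$ and $t$ are increasing,
$$J<s(J)<s^2(J)<\cdots\qquad\text{and}\qquad I<t(I)<t^2(I)<\cdots.$$
Increasing bijections of pairwise disjoint intervals, extended by the identity,
always form an increasing bijection of $X$. We can thus define
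$$u_n=\prod_{k\geq0}s^kg_ns^{-k}\in H(I),\qquad
u=\prod_{n\geq0}t^nu_nt^{-n}\in H(X).$$
Then $u_n=g_n\cdot su_ns^{-1}$, that is, $g_n=[u_n,s]$. The map $t^{-n}ut^n$
agrees with $u_n$ on $I$, and $s$ is the identity outside $I$. Hence
$[t^{-n}ut^n,s]=[u_n,s]=g_n$.
\end{proof}

\subsection{Decomposition into double cosets}

Fix a gap $\gamma_0$. It cuts $X$ into two blocks $L<R$. Let $H=H(L)H(R)$ be the
group of increasing bijections of $X$ that preserve $L$ and $R$.

\begin{lemma} \label{lem:cosets}
For every $m$, there is a finite set $T\subset G$ such that each $g\in G$ with
$\delta(g)\leq m$ belongs to $HTH$.
\end{lemma}

\begin{proof}
Given such a $g$, cut $X$ at the gaps of $\Br(g)$, at $\gamma_0$, and at
$g^{-1}(\gamma_0)$ if this pair is a gap. We get blocks $P_1<\dots<P_k$ with
$k\leq m+3$. By Lemma \ref{lem:breaks}, $g$ maps each $P_i$ monotonically onto a
block. Each $P_i$ and each $g(P_i)$ lies in $L$ or in $R$. The \emph{type} of
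$g$ consists of the number $k$, the order of the blocks $g(P_i)$, the direction
of $g$ on each $P_i$, and the numbers of blocks $P_i$ and of blocks $g(P_i)$
that lie in $L$. There are finitely many types. Let $T$ contain one element of
each.

Let $g$ and $g'$ have the same type, with blocks $P_i$ and $P_i'$. By $(\ast)$,
there is an increasing bijection $b$ of $X$ with $b(P_i')=P_i$. The map
$a=g'b^{-1}g^{-1}$ sends each $g(P_i)$ increasingly onto $g'(P_i')$. These two
families of blocks are in the same order, so $a$ is increasing. Both $a$ and $b$
preserve $L$, because the numbers of blocks in $L$ agree. Thus $g'=agb\in HgH$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:sequence}]
The sequence $\delta(g_n)$ is bounded, so Lemma \ref{lem:cosets} gives a finite
set $T$ and decompositions
$$g_n=a_na_n'\,\tau_n\,b_nb_n',\qquad a_n,b_n\in H(L),\quad a_n',b_n'\in H(R),
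\quad\tau_n\in T.$$
Apply Lemma \ref{lem:commutator} to the four sequences $(a_n)$, $(a_n')$,
$(b_n)$, $(b_n')$, and let $S$ consist of $T$ and the twelve elements obtained.
Then $\ell_S(g_n)\leq4(4n+4)+1=16n+17$.
\end{proof}

\begin{proof}[Proof of $2.\Rightarrow1.$ in Theorem \ref{thm:main}]
Apply Proposition \ref{prop:sequence} to $g_n=f^{n^2}$. Then $f=g_1\in\langle
S\rangle$, and
$$\lim_{n\to+\infty}\frac{\ell_S(f^n)}{n}
=\lim_{n\to+\infty}\frac{\ell_S(f^{n^2})}{n^2}
\leq\lim_{n\to+\infty}\frac{16n+17}{n^2}=0.\qedhere$$
\end{proof}

\end{document}
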